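# Self-testing of mutually commuting local observables with an optimal number of inputs

Claude

*Autonomous unpublished manuscript*

## Abstract

Munshi and Pan showed that the optimal violation of a bilocal inequality certifies that $m$ observables of the central party commute. Their test needs $2^{m-1}$ inputs at each edge party. We determine how many inputs are necessary. First, four binary inputs per edge party self-test any number of linearly independent commuting observables. Next, we require that all $2^m$ joint outcomes occur. Then $\sqrt m+O(\log^2 m)$ binary inputs suffice, even for a joint distribution arbitrarily close to uniform, and no test can use fewer than $\sqrt m-1$. In both constructions all observables of the central party commute, and both sources and all measurements are self-tested. For a star network with a fixed even number $n$ of sources, the optimal number is $m^{1/n}+O(\log^2m)$. A bipartite Bell test needs at least $m-1$.

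## I. Introduction

Commuting observables admit a joint probability distribution, and in this sense they behave classically. If all the observables of one party in a bipartite Bell test [1] commute, the correlations have a local model.

Self-testing infers states and measurements from correlations alone [2,3]. In a Bell test it can reach a commuting family only when that family is measured alongside incompatible observables, as in parallel self-tests [4]. The number of inputs is a basic cost of such tests. Four binary inputs are known to suffice for maximally entangled states of unbounded dimension [5,6].

Independent sources change the situation. In the bilocal network [7], one measurement of the central party can entangle the edge parties. This has been used to self-test Bell-state measurements [8,9] and general measurements [10]. Munshi and Pan [11] used this network to certify that $m$ observables of the central party commute, with $2^{m-1}$ inputs at each edge. The underlying anticommuting observables were later self-tested robustly in a Bell scenario [12].

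The closest subsequent result is that of Michalski, Konderak and Augusiak [13], who self-test the whole bilocal network. Their edge parties measure Clifford generators, and the central party measures operators $\Gamma(h)\otimes\Gamma(h)$, where $\Gamma(h)$ is the combination of generators along a unit vector $h$. Two distinct such operators commute only for orthogonal vectors. A commuting family of size $m$ therefore costs at least $m$ edge inputs, and their rank condition then requires at least $m(m-1)/2$ central inputs.

Our aim is to find the least number of edge inputs. The answer depends on how rich the commuting family is. We call $m$ commuting binary observables *independent* if all $2^m$ joint outcomes have nonzero probability. For even $m$, the observables of Ref. [11] are of this kind. We show that four inputs suffice for $m$ linearly independent observables, and that the optimal number for $m$ independent observables is $(1+o(1))\sqrt m$. In both cases the central party has $m+1$ inputs, and all of them commute. The lower bound holds for every conceivable test, including tests that certify only commutation.

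Several of our tools are borrowed. Perfect correlations give rise to a trace [14], and Ref. [5] uses this trace to certify linear relations between projections. Certifying further measurements from already certified ones is known as post-hoc self-testing [3,15]. Our index registers follow the idea of introspection, which has been used to test many EPR pairs with few questions and long answers [16,17]. The new ingredients are a self-test of both sources from one binary measurement, a way of addressing $k^2$ commuting observables with $k$ inputs per edge, and the lower bound.

The paper is arranged as follows. Section II shows that one observable of the central party self-tests both sources. Section III gives the four-input test, and Sec. IV treats independent observables. Section V proves the lower bound and extends the construction to the star network. Section VI discusses the results and their limitations.

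## II. Self-testing of both sources from one observable of the central party

Two independent sources connect the edge parties, Alice and Charlie, to the central party, Bob. Each measurement has outcomes $0$ and $1$ and is specified by the effect of outcome $1$. We write these effects as $A_x$, $Q_i$ and $C_z$, so Bob's dichotomic observables are $B_i=1-2Q_i$. The correlation $p$ is the list of expectation values $\langle AQC\rangle$, where each factor is an effect or the identity.

The dimensions are finite but arbitrary, and the effects need not be projections. Mixed sources are purified separately, and the purifying systems are counted with Bob's.

Compress all effects to the supports of the reduced states. Up to a unitary on Bob's side, the first source emits $(\rho_A^{1/2}\otimes1)\sum_u|u\rangle|u\rangle$, and the second has the same form with $\rho_C$. With $\rho=\rho_A\otimes\rho_C$,

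$$
\langle AQC\rangle=\operatorname{tr}[\sigma(Q)\,A\otimes C],\qquad \sigma(Q)=\rho^{1/2}Q^T\rho^{1/2}\le\rho. \tag{1}
$$

Reference objects carry a tilde and are real. A correlation $\tilde p$ *self-tests* its reference experiment if every realization satisfies the following, after local unitaries on the four subsystems:

- $\rho_A=\tilde\rho_A\otimes\xi_A$ and $\rho_C=\tilde\rho_C\otimes\xi_C$ for some auxiliary states $\xi_A,\xi_C$.
- Each effect equals its reference effect tensored with the identity.

An effect whose compression is a projection leaves the support invariant. Hence commuting reference projections give $[B_i,B_j]|\psi\rangle=0$ for the uncompressed observables, where $|\psi\rangle$ is the total state.

Let $\{P_x\}$ be an irreducible family of real projections on $\mathcal H=\mathbb C^D$. Consider projections $P'_x$ and a faithful tracial state $\tau$ on the algebra they generate, such that

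$$
\tau(P'_xP'_y)=\operatorname{tr}(P_xP_y)/D\quad\text{for all }x,y. \tag{2}
$$

We call $\{P_x\}$ *rigid* if every such family is unitarily equivalent to $\{P_x\otimes1\}$. Equation (2) always transfers linear relations among $1$ and the $P_x$ to the $P'_x$. Indeed, the corresponding Hermitian combination $L'$ has $\tau(L'^2)=0$.

Write $|\phi\rangle=D^{-1/2}\sum_u|u\rangle|u\rangle$.

**Lemma 1.** *Let $\{P_x\}$ be rigid. Let $E_1,\dots,E_s$ be members of this family that sum to the identity, or let $s=1$ and $E_1=1$. Take full-rank states $\tilde\rho_A=\sum_ja_jE_j$ and $\tilde\rho_C=\sum_jc_jE_j$. Let $\tilde A_x=\tilde C_x=P_x$, and let $\tilde Q_0$ project onto $\tilde\rho^{-1/2}|\phi\rangle$. The resulting correlation self-tests this experiment.*

In the reference experiment,

$$
\sigma(\tilde Q_0)=p_0|\phi\rangle\langle\phi|,\qquad p_0=1/\langle\phi|\tilde\rho^{-1}|\phi\rangle. \tag{3}
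$$

Thus $Q_0$ heralds a maximally entangled state, and rigidity certifies this state. The probability $p_0$ is the largest that independent sources allow for the observed marginals. Attaining it fixes the sources completely. The derivation is in Appendix A.

Once Lemma 1 applies, any further effect $Q$ of Bob can be averaged over the auxiliary systems:

$$
\bar Q=\operatorname{tr}_{\rm aux}[(1\otimes\xi)\,Q^T],\qquad \xi=\xi_A\otimes\xi_C. \tag{4}
$$

This is an effect on $\mathcal H\otimes\mathcal H$ that gives the same statistics in the reference experiment. Suppose these statistics force $\bar Q$ to be a real projection $\tilde Q$. Then $Q^T$ has zero overlap with $(1-\tilde Q)\otimes\xi$, and $1-Q^T$ has zero overlap with $\tilde Q\otimes\xi$. Since $\xi$ has full rank, $Q=\tilde Q\otimes1$. It therefore suffices to determine $\bar Q$.

Each of our tests can be written as one nonlinear inequality. Let $I$ be a linear functional that is nonpositive on deterministic strategies and has $I(\tilde p)>0$. Let $\kappa$ exceed the sum of the absolute values of its coefficients. Every bilocal model is a mixture of deterministic strategies, so it obeys

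$$
\Delta(p)=I(p)-\kappa\|p-\tilde p\|_\infty\le0. \tag{5}
$$

For every $p\ne\tilde p$ we have $\Delta(p)<I(\tilde p)$. The optimal quantum value of $\Delta$ is therefore $I(\tilde p)$, and it is attained only at $\tilde p$.

## III. Self-testing an arbitrary number of commuting observables with four edge inputs

Set $d=2m+1$ and $\lambda=4m/d$. We use a result of Kruglyak, Rabanovich and Samoilenko [18], in the form employed in Ref. [5]. There are four $d\times d$ projections with

$$
P_1+P_2+P_3+P_4=\lambda1, \tag{6}
$$

and any four projections with this sum are unitarily equivalent to $P_x\otimes1$. This family is irreducible. It can be taken real, because it is equivalent to its complex conjugate and $d$ is odd. Since Eq. (6) is a linear relation, the family is rigid.

We take $\tilde\rho_A=\tilde\rho_C=1/d$ in Lemma 1. Then $\tilde Q_0=|\phi\rangle\langle\phi|$ and $p_0=d^{-2}$.

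With $S_A=\sum_xA_x$ and $S_C=\sum_xC_x$, define

$$
I=\Big\langle Q_0\Big[d^{-2}-(S_A-\lambda)(S_C-\lambda)-5\sum_{x=1}^4(A_x+C_x-2A_xC_x)\Big]\Big\rangle. \tag{7}
$$

Consider a deterministic strategy. If Alice and Charlie agree on all four inputs, the square bracket is nonpositive, because $\lambda$ is at least $1/d$ away from every integer. Otherwise the bracket is at most $d^{-2}+\lambda(4-\lambda)-5<0$. Hence $I\le0$, while the reference experiment gives $I=d^{-4}$.

To define Bob's other observables, put $F=P_1+P_2$, $U=P_1-P_2$ and $V=P_3-P_4$. The operator $U$ anticommutes with $F-1$, and $V$ anticommutes with $F-(\lambda-1)$. They therefore act on the eigenvalues of $F$ as the reflections

$$
\mu\mapsto2-\mu,\qquad \mu\mapsto2\lambda-2-\mu.
$$

Both $U^2$ and $V^2$ are polynomials in $F$. By irreducibility, the alternating words in $U$ and $V$, applied to one eigenvector of $F$, span $\mathbb C^d$.

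Since $\lambda\ne2$, these words correspond one-to-one to the elements of an infinite dihedral group acting on the real line. At most two elements send a given point to another given point. Every eigenvalue of $F$ thus has multiplicity at most two, so $F$ has at least $m+1$ distinct eigenvalues.

It follows that $H=F\otimes1-1\otimes F$ has at least $m$ distinct positive eigenvalues. Choose $t_i>0$ slightly below the $i$th smallest of them, and let $\tilde Q_i$ be the spectral projection of $H$ on $(t_i,\infty)$, for $i=1,\dots,m$. These projections are nonzero and strictly nested. They are orthogonal to $\tilde Q_0$ because $H|\phi\rangle=0$. Hence $\tilde Q_0,\dots,\tilde Q_m$ commute and, together with the identity, are linearly independent.

The operator $H-t_i$ is a linear combination of the edge effects and the identity, so $\operatorname{tr}[\bar Q_i(H-t_i)]$ is observed. Since $H-t_i$ is invertible, $\tilde Q_i$ is the only effect that maximizes this quantity. Therefore $\bar Q_i=\tilde Q_i$, and we have proved the following.

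**Theorem 1.** *For every $m$, inequality (5) with the functional (7) has four binary inputs per edge party. Its optimal quantum violation self-tests both sources and all measurements. Bob's $m+1$ observables are linearly independent and mutually commuting.*

## IV. Self-testing $m$ independent commuting observables with $\sqrt m$ edge inputs

The nested observables above have only $m+2$ joint outcomes. We now obtain all $2^m$ outcomes. The idea is to arrange $m$ qubits in a square array. Alice's input selects a row, and Charlie's input selects a column.

Let $m\ge2$, $k=\lceil\sqrt m\rceil$ and $\ell=\lceil\log_2k\rceil$. Fix a set $\mathcal X\subseteq\{0,1\}^\ell$ of size $k$. Each edge party holds

$$
\mathcal H=\mathcal F\otimes\mathcal U\otimes\mathcal V\otimes\mathcal D.
$$

The four registers are as follows:

- $\mathcal F$ is a flag qubit with value $f$.
- $\mathcal U$ is an index register of $2\ell$ qubits. Its basis states are $u=(u_1,u_2)$, with $u_1,u_2\in\{0,1\}^\ell$.
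- $\mathcal V$ is a second index register of $2\ell$ qubits, needed only in Appendix B.
- $\mathcal D$ contains one data qubit for each string $u$.

We call the qubits of $\mathcal F\mathcal U\mathcal V$ control qubits. Let $\Pi_u$ project data qubit $u$ onto $|1\rangle$. Square brackets denote projections onto computational basis states. Define

$$
G=[f=0]\sum_u|u\rangle\langle u|_{\mathcal U}\otimes\Pi_u+[f\ne0],\qquad R_x=[u_1=x]\,G\quad(x\in\mathcal X), \tag{8}
$$

together with $E_1=[f=0,u=\mathbf 0]$, $E_2=[f=1,u=\mathbf 0]$ and $E_3=1-E_1-E_2$. We say that a family contains a reflection $O$ if it contains the projection $(1-O)/2$.

**Lemma 2.** *There is a rigid family of $k+O(\ell^2)$ projections on $\mathcal H$ that contains all $R_x$, all $E_j$, the Pauli operators $X$ and $Z$ of every control qubit, and $(X_f\pm Z_f)/\sqrt2$.*

The construction is in Appendix B. Both edge parties measure this family.

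Fix $0<\delta<1$. On $\mathcal F\mathcal U$ define

$$
r_A=(1-\delta)|0,\mathbf 0\rangle\langle0,\mathbf 0|+\delta\frac{1}{2^{2\ell+1}},\qquad
r_C=(1-\delta)|1,\mathbf 0\rangle\langle1,\mathbf 0|+\delta\frac{1}{2^{2\ell+1}}.
$$

Let $\tilde\rho_A$ and $\tilde\rho_C$ be these states tensored with the maximally mixed state on $\mathcal V\mathcal D$. Both are combinations of the $E_j$. Lemma 1 therefore self-tests the sources, the edge measurements and $Q_0$.

For inequality (5) we take $I=\langle Q_0(\mathrm{CHSH}-2)\rangle$. Here the CHSH expression uses Alice's inputs $X_f,Z_f$ and Charlie's inputs $(X_f\pm Z_f)/\sqrt2$. The bilocal bound is $0$, and the optimal quantum value of $\Delta$ is $(2\sqrt2-2)p_0$.

We next define Bob's other observables. Let $\pi(u_1,u_2)=(u_2,u_1)$, and let $|u|$ be the Hamming weight. For small $\theta>0$, consider the following unit vector on Alice's and Charlie's registers $\mathcal F\mathcal U$:

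$$
|\Omega\rangle=\sum_u\Omega_u\,|0,u\rangle|1,\pi u\rangle,\qquad \Omega_u=(\cos\theta)^{2\ell-|u|}(\sin\theta)^{|u|}. \tag{9}
$$

Put $r=r_A\otimes r_C$, $q=1/\langle\Omega|r^{-1}|\Omega\rangle$ and $|\omega\rangle=\sqrt q\,r^{-1/2}|\Omega\rangle$. For any $m$ of the pairs $i=(x,z)\in\mathcal X^2$, set

$$
\tilde Q_i=|\omega\rangle\langle\omega|\otimes\Pi_i, \tag{10}
$$

where $\Pi_i$ acts on the data register that Bob receives from the first source.

These projections commute with each other. They are also orthogonal to $\tilde Q_0$, because the two flags differ in $|\omega\rangle$ and agree in $\tilde\rho^{-1/2}|\phi\rangle$. Their joint outcome $b\in\{0,1\}^m$ has the distribution

$$
\Pr(b)=q\,2^{-m}+(1-q)\,\delta_{b,\mathbf 0}. \tag{11}
$$

As $\theta\to0$, the number $q$ tends to a limit larger than $(1-\delta)^2$. We can thus make $q$ as close to $1$ as we wish without changing the number of inputs.

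It remains to show that the statistics determine $\bar Q_i$. Let $a$ run over Alice's qubits in $\mathcal U$, and let $a'$ be the qubit of Charlie that carries the same bit in Eq. (9). Define

$$
H=[f=1]\otimes1+1\otimes[f=0]+\sum_a\big(2-Z_a\otimes Z_{a'}-\cos2\theta\,Z_a\otimes1-\sin2\theta\,X_a\otimes X_{a'}\big). \tag{12}
$$

The operators $Z\otimes Z$ and $\cos2\theta\,Z\otimes1+\sin2\theta\,X\otimes X$ are commuting reflections. Their only common $+1$ eigenvector is $\cos\theta|00\rangle+\sin\theta|11\rangle$. Hence $H\ge0$, and its kernel consists of $|\Omega\rangle$ tensored with arbitrary vectors of the remaining registers.

The expectation of $H$ in $\tilde\rho^{1/2}\bar Q_i\tilde\rho^{1/2}$ is observed, and it vanishes as it does in the reference experiment. Consequently,

$$
\bar Q_i=|\omega\rangle\langle\omega|\otimes T_i,\qquad 0\le T_i\le1.
$$

Equations (8) and (9) now give the addressing identity

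$$
\langle\Omega|R_x\otimes R_z|\Omega\rangle=\sum_u\Omega_u^2\,\delta_{u_1,x}\,\delta_{u_2,z}\,\Pi_u=\Omega_i^2\,\Pi_i. \tag{13}
$$

The remaining registers are maximally mixed, and $\Omega_i\ne0$. So the observed value of $\langle Q_i\rangle$ implies $\operatorname{tr}T_i=\operatorname{tr}\Pi_i$. The observed value of $\langle R_xQ_iR_z\rangle$ implies $\operatorname{tr}(T_i\Pi_i)=\operatorname{tr}\Pi_i$. The second equality gives $T_i\ge\Pi_i$, and the first then gives $T_i=\Pi_i$.

**Theorem 2.** *For every $m\ge2$ and $\varepsilon>0$, there is a bilocal inequality with $\sqrt m+O(\log^2m)$ binary inputs per edge party whose optimal quantum violation self-tests both sources and all measurements. The number of inputs does not depend on $\varepsilon$. Bob has $m+1$ mutually commuting observables. Of these, $m$ are independent, with a joint distribution within total variation distance $\varepsilon$ of uniform.*

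## V. Optimal number of inputs in the star network

Consider now a star network [19] with $n\ge1$ independent sources, in which edge party $t$ has $N_t$ binary inputs. The case $n=1$ is the bipartite Bell scenario, and $n=2$ is the bilocal network. Bob may have any number of inputs, commuting or not.

**Theorem 3.** *Suppose that $p$ has a realization in which $Q_1,\dots,Q_m$ are independent commuting projections. Suppose also that these $m$ effects commute on the state in every realization of $p$. Then*

$$
\prod_{t=1}^n(N_t+1)\ge m. \tag{14}
$$

*Proof.* Let $L$ be the left side of Eq. (14), and let $\Theta_b$ be the joint spectral projections of the $Q_i$. Define $v_b\in\mathbb R^L$ to have entries $\langle\Theta_bM\rangle$. Here $M$ runs over the products that contain one effect, or the identity, from each edge party.

We use Tucker's theorem [20]. For any finite family of real vectors $w_b$, there are numbers $c_b\ge0$ and a vector $h$ such that

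$$
\sum_bc_bw_b=0,\qquad h\cdot w_b\ge0,\qquad c_b+h\cdot w_b>0\quad\text{for all }b.
$$

For each $i$, apply it to $w_b=(2b_i-1)v_b$, and call the results $c_{ib}$ and $h_i$. For small $\eta>0$,

$$
Q_i'=Q_i-\eta\sum_b(2b_i-1)c_{ib}\Theta_b
$$

is an effect with the same statistics as $Q_i$. Its eigenvalue on $\Theta_b$ lies strictly between $0$ and $1$ whenever $c_{ib}>0$.

Suppose that $c_{ib}>0$ and $c_{jb}>0$ for some $b$ and some $i\ne j$. Add a Bell pair to the first source, and let the edge party ignore its half. Replace $Q_i$ and $Q_j$ by

$$
Q_i'\otimes1+\eta'\,\Theta_b\otimes X,\qquad Q_j'\otimes1+\eta'\,\Theta_b\otimes Z.
$$

For small $\eta'>0$ these are effects, and they reproduce $p$. Their commutator is $\eta'^2\,\Theta_b\otimes[X,Z]$, which does not annihilate the state. This contradicts the hypothesis. (Dilating each effect on its own ancilla gives the same contradiction with projective measurements.) So for each $b$, at most one $i$ has $c_{ib}>0$.

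Let $h_0$ be the coordinate vector for $M=1$. Independence gives $h_0\cdot v_b>0$ for all $b$. Consider a linear relation $\sum_{i=0}^m\gamma_ih_i=0$, with the overall sign chosen so that $\gamma_0\ge0$. Choose $b_i=1$ exactly when $\gamma_i>0$. Then

$$
0=\gamma_0\,h_0\cdot v_b+\sum_{i=1}^m|\gamma_i|\,(2b_i-1)\,h_i\cdot v_b.
$$

Every term is nonnegative, so every term vanishes. Hence $\gamma_0=0$, and $\gamma_i\ne0$ implies $c_{ib}>0$. Each relation therefore has at most one nonzero coefficient, and the space of relations has dimension at most one. The $m+1$ vectors $h_i\in\mathbb R^L$ have rank at least $m$, which gives $L\ge m$. ∎

For $n=2$, at least one edge party needs $\sqrt m-1$ or more inputs. Theorem 2 is thus optimal, including its leading constant. For $n=1$, at least $m-1$ inputs are needed.

The construction of Sec. IV extends to every fixed even $n$, with the following changes.

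1. Take $k=\lceil m^{1/n}\rceil$ and $\ell=\lceil\log_2k\rceil$. Each index register holds $n$ blocks of $\ell$ qubits, and $\pi$ shifts the blocks cyclically to the left. The flag has $\lceil\log_2n\rceil$ qubits.
2. Keep Eq. (8). Use $E_t=[f=t-1,u=\mathbf 0]$ for $t=1,\dots,n$, together with the complement of their sum. The state of party $t$ has its weight $1-\delta$ on $|t-1,\mathbf 0\rangle$.
3. Group the edge parties into $n/2$ disjoint pairs, and give Bob one projection $\tilde Q_0$ for each pair. Lemma 1 applies to each pair. The other sources act as local ancillas of Bob, and the averaging argument of Eq. (4) removes them.
4. Replace Eq. (9) by $|\Omega\rangle=\sum_u\Omega_u\bigotimes_{t=1}^n|t-1,\pi^{t-1}u\rangle$, with $n\ell$ in place of $2\ell$ in $\Omega_u$.

Each bit of $u$ is now carried by $n$ qubits in the state $\cos\theta|0\cdots0\rangle+\sin\theta|1\cdots1\rangle$. This is the only common $+1$ eigenvector of the pairwise products $Z\otimes Z$ and of $\cos2\theta\,Z_1+\sin2\theta\,X^{\otimes n}$. These reflections and the flag values define $H$ as before. Equation (13) becomes

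$$
\langle\Omega|R_{x_1}\otimes\cdots\otimes R_{x_n}|\Omega\rangle=\Omega_i^2\,\Pi_i,\qquad i=(x_1,\dots,x_n).
$$

All flags differ in $|\Omega\rangle$, so all of Bob's observables still commute. The rest of the derivation is unchanged. Together with Theorem 3, this gives the following.

**Theorem 4.** *Fix an even $n$. The least number $N$ of binary inputs per edge party with which the star network self-tests $m$ independent commuting observables satisfies*

$$
m^{1/n}-1\le N\le m^{1/n}+O(\log^2m).
$$

*The upper bound is achieved with $m+n/2$ central observables, all mutually commuting.*

## VI. Summary and Discussion

We have determined the number of edge inputs needed to self-test commuting observables in the bilocal network. Four inputs suffice for arbitrarily many linearly independent observables. For $m$ independent observables the optimal number is $(1+o(1))\sqrt m$, compared with $2^{m-1}$ in Ref. [11] and at least $m$ in the family of Ref. [13]. No bipartite Bell test can match this, so the saving is due to the network.

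The results have limitations. The certified observables differ from the Clifford products of Ref. [11], and Bob uses one additional commuting observable. Inequality (5) involves the full correlation rather than a few correlators. Most importantly, our statements concern exact statistics, and we prove no noise tolerance. The heralding probability $p_0$ is $(2m+1)^{-2}$ in Theorem 1, but it is exponentially small in $m$ in Theorem 2. Theorem 2 therefore identifies the fundamental input cost and is not an experimental proposal.

It remains open whether $O(\sqrt m)$ inputs can be combined with inverse-polynomial robustness, and whether the $O(\log^2m)$ term can be made constant.

## Appendix A: Derivation of Lemma 1

Take any realization of the reference correlation, and write $\sigma(Q_0)=p_0\hat\sigma$.

*The heralded state.* Let $|\chi\rangle$ purify $\hat\sigma$. The positive operators $A_x\otimes(1-C_x)$ and $(1-A_x)\otimes C_x$ have zero expectation, so they annihilate $|\chi\rangle$. Hence

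$$
A_x|\chi\rangle=A_xC_x|\chi\rangle=C_x|\chi\rangle,\qquad A_x^2|\chi\rangle=A_x|\chi\rangle.
$$

The support $\mathcal S_A$ of $\hat\sigma_A$ is therefore invariant under each $A_x$, and $A_x$ is a projection on it.

The state $\tau(\cdot)=\langle\chi|\cdot|\chi\rangle$ is faithful on $\mathcal S_A$. For any word $W$ in Alice's effects,

$$
\tau(WA_x)=\langle\chi|WC_x|\chi\rangle=\langle\chi|C_xW|\chi\rangle=\tau(A_xW),
$$

so $\tau$ is tracial. Also, $\tau(A_xA_y)=\langle\chi|A_xC_y|\chi\rangle=\operatorname{tr}(P_xP_y)/D$.

Rigidity gives $\mathcal S_A=\mathcal H\otimes\mathcal K_A$ and $A_x=P_x\otimes1$ on $\mathcal S_A$. The same holds for Charlie. The $P_x$ are real and irreducible, so the common kernel of the operators $P_x\otimes1-1\otimes P_x$ is spanned by $|\phi\rangle$. Thus $\hat\sigma=|\phi\rangle\langle\phi|\otimes\xi$ for some state $\xi$ on $\mathcal K_A\otimes\mathcal K_C$.

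*Saturation of the heralding probability.* Compress $\rho_A$ to $\mathcal S_A$ and trace out $\mathcal K_A$. Call the result $\alpha$, and define $\gamma$ in the same way from $\rho_C$. Both are positive definite. Since $\mathcal S_A$ and $\mathcal S_C$ are invariant under the effects, the observed marginals give

$$
\operatorname{tr}(E_j\alpha)\le a_j\operatorname{tr}E_j,\qquad \operatorname{tr}(E_j\gamma^T)\le c_j\operatorname{tr}E_j.
$$

Apply Jensen's inequality to the spectral distribution of $\alpha$ in the state $E_j/\operatorname{tr}E_j$. This yields

$$
\operatorname{tr}(E_j\log\alpha)\le\operatorname{tr}E_j\,\log a_j, \tag{A1}
$$

with equality only if $\alpha E_j=a_jE_j$. The analogous statement holds for $\gamma^T$.

Equation (1) implies $p_0|\phi\rangle\langle\phi|\le\alpha\otimes\gamma$. Therefore

$$
p_0^{-1}\ge\langle\phi|\alpha^{-1}\otimes\gamma^{-1}|\phi\rangle=\operatorname{tr}[\alpha^{-1}(\gamma^T)^{-1}]/D.
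$$

By Eq. (3), $T=(p_0/D)(\tilde\rho_A\tilde\rho_C)^{-1}$ is a state. It is a combination of the $E_j$ with positive coefficients.

We use the Golden–Thompson inequality $\operatorname{tr}(e^Ke^{K'})\ge\operatorname{tr}e^{K+K'}$ and the Gibbs inequality $\log\operatorname{tr}e^K\ge\operatorname{tr}T(K-\log T)$, both valid for Hermitian $K,K'$ [21]. Together with Eq. (A1), they give

$$
\begin{aligned}
\log(D/p_0)&\ge\log\operatorname{tr}e^{-\log\alpha-\log\gamma^T}\\
&\ge-\operatorname{tr}T(\log T+\log\alpha+\log\gamma^T)\\
&\ge-\operatorname{tr}T\log(T\tilde\rho_A\tilde\rho_C)=\log(D/p_0).
\end{aligned}
$$

Equality must hold throughout, so $\alpha=\tilde\rho_A$ and $\gamma=\tilde\rho_C$. In particular both have unit trace. Hence $\mathcal S_A$ and $\mathcal S_C$ are the entire supports of $\rho_A$ and $\rho_C$.

*Factorization of the sources.* The operator $\Gamma=\rho-p_0|\phi\rangle\langle\phi|\otimes\xi$ is positive. Its partial trace over $\mathcal K_A\mathcal K_C$ is $\tilde\rho-p_0|\phi\rangle\langle\phi|$. By Eq. (3), this partial trace annihilates $|w\rangle=\tilde\rho^{-1}|\phi\rangle$. Positivity then gives $\Gamma(|w\rangle\otimes1)=0$, that is,

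$$
(\rho_A\otimes\rho_C)(|w\rangle\otimes1)=|\phi\rangle\otimes\xi. \tag{A2}
$$

Trace Eq. (A2) over $\mathcal K_C$. This replaces $\rho_C$ by $\tilde\rho_C$, and $\xi$ by its marginal $\xi_A$. It follows that $\rho_A(\tilde\rho_A^{-1}\otimes1)-1\otimes\xi_A$ annihilates $|\phi\rangle\otimes|y\rangle$ for every $|y\rangle\in\mathcal K_A$.

Since $|\phi\rangle$ has full Schmidt rank, $\rho_A=\tilde\rho_A\otimes\xi_A$. Likewise $\rho_C=\tilde\rho_C\otimes\xi_C$, and Eq. (A2) gives $\xi=\xi_A\otimes\xi_C$. Finally,

$$
Q_0^T=\rho^{-1/2}\sigma(Q_0)\rho^{-1/2}=\tilde Q_0\otimes1.
$$

This proves the lemma. ∎

## Appendix B: Derivation of the rigid family of Lemma 2

We build the family in steps. Let $P'_x$ and $\tau$ satisfy Eq. (2) for the completed family. Since linear relations are transferred, $1\mapsto1$ and $P_x\mapsto P'_x$ define a linear map $\Lambda$ on the span of the identity and the family. We use two rules.

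*Rule 1.* If reflections $U,V$ in the span commute, add the four projections $(1\pm U)(1\pm V)/4$. Their images are projections that sum to the identity, so they are mutually orthogonal. The operators $U$, $V$ and $UV$ are signed sums of these four projections. Therefore

$$
\Lambda(U)\Lambda(V)=\Lambda(V)\Lambda(U)=\Lambda(UV).
$$

The rule also applies to commuting projections, through $P\mapsto1-2P$.

*Rule 2.* If reflections $U,V$ in the family anticommute, add $(U\pm V)/\sqrt2$. Their images square to the identity, so $\Lambda(U)$ and $\Lambda(V)$ anticommute.

*Step 1.* Include $X$ and $Z$ for each control qubit, and apply the appropriate rule to every pair of them. This costs $O(\ell^2)$ members. The images obey the Pauli relations. The unknown space is therefore $\mathcal F\mathcal U\mathcal V\otimes\mathcal K'$, with the control operators in standard form.

*Step 2.* For $O\in\{X,Z\}$, let $O_{(u)}$ act on data qubit $u$. Add the four reflections

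$$
W^O_{\mathcal U}=\sum_u|u\rangle\langle u|_{\mathcal U}\otimes O_{(u)},\qquad W^O_{\mathcal V}=\sum_v|v\rangle\langle v|_{\mathcal V}\otimes O_{(v)}.
$$

Each commutes with all the control Pauli operators of Step 1, except the $X$ operators of its own index register. Apply Rule 1 to these commuting pairs. Then

$$
\Lambda(W^O_{\mathcal U})=\sum_u|u\rangle\langle u|_{\mathcal U}\otimes S^O_u,\qquad \Lambda(W^O_{\mathcal V})=\sum_v|v\rangle\langle v|_{\mathcal V}\otimes T^O_v,
$$

where $S^O_u$ and $T^O_v$ are reflections on $\mathcal K'$.

*Step 3.* The projection

$$
J=[u=v]=\prod_a\frac{1+Z_a^{\mathcal U}Z_a^{\mathcal V}}2
$$

enters the span after $O(\ell)$ applications of Rule 1, and $\Lambda(J)=J\otimes1$. Apply Rule 1 to $J$ paired with each of the four reflections of Step 2. The identity $JW^O_{\mathcal U}=JW^O_{\mathcal V}$ is then a linear relation. It gives $S^O_u=T^O_u$.

*Step 4.* Apply Rule 1 to $W^O_{\mathcal U}$ and $W^O_{\mathcal V}$. The block with indices $(u,v)$ gives $[S^O_u,S^O_v]=0$.

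*Step 5.* A constant number of applications of Rule 1 brings the reflections

$$
U=W^Z_{\mathcal U}(1-J+JX_f),\qquad V=W^X_{\mathcal V}Z_f
$$

into the span. Here $X_f,Z_f$ act on the first flag qubit. On a block with $u\ne v$, the operators $U,V$ act as $Z_{(u)}$ and $X_{(v)}Z_f$. On a block with $u=v$, they act as $Z_{(u)}X_f$ and $X_{(u)}Z_f$. They commute in both cases, so Rule 1 applies. It gives

$$
S^Z_uS^X_v=(-1)^{\delta_{uv}}S^X_vS^Z_u.
$$

The operators $S^X_u,S^Z_u$ thus obey the Pauli relations, and $\mathcal K'=\mathcal D\otimes\mathcal K$. Every member $P$ introduced so far satisfies $\Lambda(P)=P\otimes1$. These members generate all operators on $\mathcal H$, so the family is irreducible. Moreover, $\tau$ restricts to the normalized trace on the operators $M\otimes1$.

*Step 6.* The projections $E_j$ and $G$ are obtained from control $Z$ operators and $W^Z_{\mathcal U}$ by linear combinations and $O(\ell)$ applications of Rule 1. Add them. Their images are $E_j\otimes1$ and $G\otimes1$.

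*Step 7.* Add the $k$ projections $R_x$, with no further members. Let $P$ be either $1-G$, or the projection onto the event that one specified bit of $u_1$ differs from the corresponding bit of $x$. Each such $P$ is in the span and is orthogonal to $R_x$. Equation (2) gives $\tau(\Lambda(R_x)\,P\otimes1)=0$.

Because $\tau$ is faithful and tracial, $\Lambda(R_x)(P\otimes1)=0$. Taking all these $P$ together, we obtain $\Lambda(R_x)\le R_x\otimes1$. Both sides have the same value of $\tau$, so they are equal.

All members are real, and there are $k+O(\ell^2)$ of them. The same steps apply to the registers of Sec. V for fixed $n$. ∎
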